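\documentclass[10pt,reqno,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of It\^o's formula for systems with memory and jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

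\begin{document}
\maketitle

\begin{abstract}
The state of a stochastic system with memory is a piece of its trajectory, and this state is
usually not a semimartingale. Ba\~nos, Cordoni, Di Nunno, Di Persio and R\o se obtained an It\^o
formula for such systems, driven by noises with jumps, in which the memory enters through a forward
integral in $L^p$. We give a short proof of their theorem. A moving average turns the memory into an
adapted process of finite variation, to which the classical It\^o formula applies. One integration
by parts and Doob's inequality then identify the limit with the forward integral. No result of the
calculus via regularisation is needed, and the uniform continuity hypothesis of the original theorem
is weakened.
\end{abstract}

\section{Introduction}

In many models from biology and finance, the evolution of a quantity is influenced by the values it
took in the recent past. When the noise may jump, one is led to a stochastic functional delay
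differential equation (SFDDE) in $\R^d$,
\begin{equation}\label{eq:sfdde}
\begin{split}
dX(t)&=f(t,X_t,X(t))\,dt+g(t,X_t,X(t))\,dW(t)+\int_{\R_0}h(t,X_t,X(t))(z)\,\tilde N(dt,dz),\\
(X_0,X(0))&=(\eta,x_0).
\end{split}
\end{equation}
Here $X(t)$ is the present value, and the \emph{segment} $X_t=\{X(t+\theta):\theta\in[-r,0]\}$,
regarded as an element of $L^p$, is the memory. The present value is a semimartingale, but in general
the segment is not. The expansion of a functional $F(t,X_t,X(t))$ therefore lies outside classical
It\^o calculus.

For Brownian noise, such equations are treated in \cite{Moh}, and an It\^o formula for segments was
derived by Malliavin calculus in \cite{YM}. The calculus via regularisation of Russo and Vallois
\cite{RV} offers another route. It was extended to Banach spaces in \cite{DGR} and developed for
\cadlag\ processes in \cite{BR}. Further approaches are the functional It\^o calculus of
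\cite{Dup,CF} and the semigroup method of Flandoli, Russo and Zanco \cite{FRZ}.

For equation \eqref{eq:sfdde}, the It\^o formula is due to Ba\~nos, Cordoni, Di Nunno, Di Persio and
R\o se \cite[Theorem 3.6]{BCDDR}. It asks for only one Fr\'echet derivative $DF$ in the segment
variable, with values in the Sobolev space $W^{1,q}$. It asserts that the \emph{forward integral}
\[
\lim_{\eps\downarrow0}\frac1\eps\int_0^t\pair{DF(s,X_s,X(s))}{X_{s+\eps}-X_s}\,ds
\]
exists, and that this is the only term to be added to the classical formula. The proof in
\cite{BCDDR} regularises $F(t,X_t,X(t))$ in all three variables. It refers to \cite{DGR} for the time
variable and to \cite{BR} for the present value. The segment variable is handled by a Taylor
expansion, several nested decompositions, Lebesgue's differentiation theorem and the
Hardy--Littlewood maximal inequality.

Our aim is to deduce the theorem directly from the finite dimensional It\^o formula. We leave $F$ and
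$X(t)$ untouched, and replace the segment by
\begin{equation}\label{eq:Y}
Y^\eps_t(\theta):=\frac1\eps\int_{t+\theta}^{(t+\theta+\eps)\wedge t}X(u)\,du,
\qquad\theta\in[-r,0].
\end{equation}
This process is adapted, because the average stops at time $t$. It is also absolutely continuous in
$t$, and for $\theta\leq-\eps$ its derivative is exactly $(X_{t+\eps}-X_t)/\eps$. So the classical
formula for $F(t,Y^\eps_t,X(t))$ already contains the Brownian correction, the jump terms and the
difference quotient of the forward integral. Two errors remain: $DF$ is evaluated at $Y^\eps_t$
instead of $X_t$, and the quotient is altered for $\theta>-\eps$. An integration by parts disposes of
the first, and Doob's inequality of the second.

Several ingredients have precedents. The closest in method is \cite{FRZ}, where, for Wiener noise and
twice differentiable functionals, the state is smoothed by Yosida approximations and the limit is
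taken using compactness of the trajectory. Reduction to the classical formula by approximating the
path is a familiar idea in functional It\^o calculus, see \cite{Dup,CF,LSS}. The average \eqref{eq:Y}
is the usual device for mapping a space into the domain of a generator \cite[Lemma II.1.3]{EN}, here
that of the left shift. Integration by parts in $\theta$ is already used in \cite{BCDDR}, and is
analogous to moving the generator onto $DF$ as in \cite{FR}. Our contribution is to observe that the
particular average \eqref{eq:Y} gives the formula and the existence of the forward integral in a
single passage to the limit.

Section \ref{sec:setting} describes the setting and the two classical results that we quote. Section
\ref{sec:ito} contains the theorem and its proof. The Appendix, which the proof does not use, gives
an example showing how the continuity hypothesis of \cite{BCDDR} has to be read.

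\section{Delay equations with jumps}\label{sec:setting}

\subsection{Notation}

Fix $T,r>0$ and $p\in[2,\infty)$, and let $1/p+1/q=1$. The spaces $L^p$, $L^q$ and $W^{1,q}$ consist
of $\R^d$-valued functions on $[-r,0]$. We write
$\pair\varphi\psi=\int_{-r}^0\varphi(\theta)\cdot\psi(\theta)\,d\theta$, and $\nabla_\theta$ for the
weak derivative. Every $\varphi\in W^{1,q}$ is identified with its absolutely continuous
representative, which satisfies $\sup_\theta|\varphi(\theta)|\leq C\|\varphi\|_{W^{1,q}}$.

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$ under the usual
hypotheses. It carries an $m$-dimensional Brownian motion $W$ and the jump measures $N^1,\dots,N^n$
of $n$ independent L\'evy processes, with L\'evy measures $\nu_j$ on $\R_0=\R\setminus\{0\}$. The
vector of compensated measures is $\tilde N$. Convergence \emph{ucp} means convergence in
probability for the supremum norm on $[0,T]$.

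\begin{definition}
A function $F(t,\psi,x)$ on $[0,T]\times L^p\times\R^d$ is of class $C^{1,1,2}$ if $F$,
$\partial_tF$, $\nabla_xF$, $\nabla_x^2F$ and the Fr\'echet derivative $DF\in L^q$ with respect to
$\psi$ exist and are continuous. The same term is used when $\R^k$ replaces $L^p$.
\end{definition}

\subsection{$M^p$ framework}

Let $X$ be a strong solution of \eqref{eq:sfdde}, \cadlag\ on $[0,T]$, with
$\mathcal F_0$-measurable initial datum in $M^p=L^p\times\R^d$. We abbreviate the coefficients along
the solution to $f(s)$, $g(s)$ and $h(s,z)$, taking progressive versions of the first two and a
predictable version of the third. The columns of $h$ are $h^1,\dots,h^n$. All that we need from the
coefficients is
\begin{equation}\label{eq:int}
\E\int_0^T\Big(|f(s)|+|g(s)|^2+\sum_{j=1}^n\int_{\R_0}|h^j(s,z)|^2\,\nu_j(dz)\Big)ds<\infty .
\end{equation}
This holds in the setting of \cite{BCDDR}, where the coefficients have linear growth and solutions
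satisfy $\E\int_{-r}^T|X(u)|^p\,du<\infty$ by definition. Thus
\begin{equation}\label{eq:dec}
X(t)=x_0+A(t)+M(t),\qquad A(t)=\int_0^tf(s)\,ds,\qquad t\in[0,T],
\end{equation}
where $M$ is a square integrable martingale with $M(0)=0$. In particular
$\sum_{0<s\leq T}|\Delta X(s)|^2<\infty$ a.s. After time $T$ we keep $X$, $A$, $M$ and the filtration
constant. Since translations are continuous in $L^p$, the segment process $X_\cdot=(X_t)_{t\in[0,T]}$
is a continuous adapted $L^p$-valued process.

We quote two results of finite dimensional stochastic calculus.
\begin{itemize}
\item[(a)] \emph{The classical It\^o formula.} Let $V$ be a continuous adapted $\R^k$-valued process
of finite variation, and let $G(t,v,x)$ be of class $C^{1,1,2}$. Then, with all derivatives evaluated
at $(s,V(s),X(s-))$,
\begin{align*}
G(t,V(t),X(t))={}&G(0,V(0),X(0))+\int_0^t\nabla_vG\cdot dV(s)+\int_0^t\nabla_xG\cdot dX(s)\\
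&+\int_0^t\Big(\partial_tG+\frac12\Tr\big[g^*(s)\nabla_x^2G\,g(s)\big]\Big)ds\\
&+\sum_{0<s\leq t}\big(G(s,V(s),X(s))-G(s,V(s),X(s-))-\nabla_xG\cdot\Delta X(s)\big).
\end{align*}
For $G\in C^2$ this is \cite[Theorem II.33]{Pro}. The stated form follows as usual by mollifying $G$,
since the derivatives that appear then converge locally uniformly.
\item[(b)] \emph{Continuity of the stochastic integral} \cite[Section II.4]{Pro}. If $H^k$ and $H$
are adapted and left continuous with right limits, and $H^k\to H$ ucp, then
$\int_0^\cdot H^k\cdot dX\to\int_0^\cdot H\cdot dX$ ucp.
\end{itemize}

\section{It\^o's formula}\label{sec:ito}

Throughout this section $F:[0,T]\times L^p\times\R^d\to\R$ is of class $C^{1,1,2}$, and
\[
J(s,\psi,x,y):=F(s,\psi,x+y)-F(s,\psi,x)-\nabla_xF(s,\psi,x)\cdot y .
\]
We first give a name to the part of the increment of $F$ that the classical terms do not account for.

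\begin{definition}
For a continuous adapted $L^p$-valued process $Y$, set
\begin{equation}\label{eq:R}
\begin{split}
R^Y(t):={}&F(t,Y_t,X(t))-F(0,Y_0,X(0))-\int_0^t\nabla_xF(s,Y_s,X(s-))\cdot dX(s)\\
&-\int_0^t\Big(\partial_tF(s,Y_s,X(s))+\frac12\Tr\big[g^*(s)\nabla_x^2F(s,Y_s,X(s))g(s)\big]\Big)ds\\
&-\sum_{0<s\leq t}J(s,Y_s,X(s-),\Delta X(s)).
\end{split}
\end{equation}
\end{definition}

\noindent
The sum converges absolutely, since along each path its terms are $O(|\Delta X(s)|^2)$.

\begin{lemma}\label{lem:R}
Let $Y$ and $Y^k$, $k\geq1$, be continuous adapted $L^p$-valued processes.
\begin{itemize}
\item[(i)] If $\sup_{s\leq T}\|Y^k_s-Y_s\|_{L^p}\to0$ a.s., then $R^{Y^k}\to R^Y$ ucp.
\item[(ii)] If $Y_t=Y_0+\int_0^t\dot Y_s\,ds$ with $\dot Y\in L^1([0,T];L^p)$ a.s., then
$R^Y(t)=\int_0^t\pair{DF(s,Y_s,X(s))}{\dot Y_s}\,ds$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix a path, and a closed ball $B\subset\R^d$ containing $X([0,T])$. The set
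$\{(s,Y_s,x):s\in[0,T],\,x\in B\}$ is compact. Hence, for every continuous map $G$ from
$[0,T]\times L^p\times\R^d$ to a normed space,
\begin{equation}\label{eq:unif}
\sup_{s\leq T,\ x\in B}\|G(s,Y^k_s,x)-G(s,Y_s,x)\|\longrightarrow0 .
\end{equation}
Take $G=F,\partial_tF,\nabla_xF,\nabla_x^2F$. Together with (b), this gives the convergence of every
term of \eqref{eq:R} except the sum. By Taylor's formula in $x$, the sums for $Y^k$ and $Y$ differ by
at most $\frac12\sum_{0<s\leq T}|\Delta X(s)|^2$ times the supremum in \eqref{eq:unif} for
$G=\nabla_x^2F$.

(ii) Divide $[-r,0]$ into $k$ equal intervals, and let $P_k$ replace a function by its mean on each
of them. The process $P_kY$ is finite dimensional, adapted and absolutely continuous, so (a) reads
\[
R^{P_kY}(t)=\int_0^t\pair{DF(s,P_kY_s,X(s))}{P_k\dot Y_s}\,ds .
\]
The $P_k$ are contractions of $L^p$ that converge to the identity pointwise, hence uniformly on
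compact sets. Thus $P_kY\to Y$ uniformly on $[0,T]$, and $P_k\dot Y\to\dot Y$ in $L^1([0,T];L^p)$.
Let $k\to\infty$, using (i) on the left and \eqref{eq:unif} with $G=DF$ on the right.
\end{proof}

To pass from absolutely continuous processes to the segment, we need regularity of $DF$ in $\theta$.

\begin{assumption}
The derivative $DF$ takes values in $W^{1,q}$, and:
\begin{itemize}
\item[$(\mathbf{F_1})$] for each $(t,x)$, the map $\nabla_\theta DF(t,\cdot,x):L^p\to L^q$ is
continuous;
\item[$(\mathbf{F_2})$] the map
$(t,\psi,x)\mapsto\nabla_\theta DF(t,\psi,x)-\nabla_\theta DF(t,0,x)\in L^q$ is locally bounded.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:hyp}
In \cite[Theorem 3.6]{BCDDR} the map $\nabla_\theta DF(t,\cdot,x)$ is assumed uniformly continuous,
and the proof uses one modulus of continuity $\varpi$ for all $(t,x)$. That hypothesis implies ours.
Indeed, $(\mathbf{F_1})$ is clear. If $\varpi(\rho)\leq1$, then going from $0$ to $\psi$ in steps of
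length at most $\rho$ bounds the map in $(\mathbf{F_2})$ by $1+\|\psi\|_{L^p}/\rho$. A modulus that
is only locally uniform in $(t,x)$ works in the same way. If the modulus were allowed to depend
arbitrarily on $(t,x)$, the statement would be false, as the Appendix shows. As in \cite{BCDDR}, no
continuity or boundedness of $\nabla_\theta DF(t,0,x)$ in $(t,x)$ is assumed.
\end{remark}

\begin{theorem}[It\^o's formula]\label{thm:ito}
Let $X$ solve \eqref{eq:sfdde} and satisfy \eqref{eq:int}. Let $F$ be of class $C^{1,1,2}$ and
satisfy $(\mathbf{F_1})$ and $(\mathbf{F_2})$. Then, as $\eps\downarrow0$, the processes
\begin{equation}\label{eq:I}
I^\eps(t):=\frac1\eps\int_0^t\pair{DF(s,X_s,X(s))}{X_{s+\eps}-X_s}\,ds
\end{equation}
converge ucp to a limit, denoted by $\int_0^t\pair{DF(s,X_s,X(s))}{dX_s}$. Almost surely, for all
$t\in[0,T]$,
\begin{equation}\label{eq:ito}
\begin{split}
F(t,X_t,X(t))={}&F(0,X_0,X(0))+\int_0^t\partial_tF(s,X_s,X(s))\,ds\\
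&+\int_0^t\pair{DF(s,X_s,X(s))}{dX_s}+\int_0^t\nabla_xF(s,X_s,X(s-))\cdot dX(s)\\
&+\frac12\int_0^t\Tr\big[g^*(s)\nabla_x^2F(s,X_s,X(s))g(s)\big]\,ds\\
&+\sum_{j=1}^n\int_0^t\!\int_{\R_0}J\big(s,X_s,X(s-),h^j(s,z)\big)\,N^j(ds,dz).
\end{split}
\end{equation}
\end{theorem}

\noindent
The left limits make explicit the predictable versions of the integrands in \cite{BCDDR}. The two
integrals against $N$ displayed there are written here as one, which always converges absolutely.

\begin{proof}
Independent L\'evy processes a.s.\ have no common jumps, so the last line of \eqref{eq:ito} equals
$\sum_{0<s\leq t}J(s,X_s,X(s-),\Delta X(s))$. The two assertions together therefore say that
\begin{equation}\label{eq:goal}
I^\eps\longrightarrow R^{X_\cdot}\qquad\text{ucp}.
\end{equation}
We prove this along an arbitrary sequence $\eps\downarrow0$ in $(0,r)$.

\medskip\noindent
\emph{Step 1: averaging.}
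For $\psi\in L^p$, extended by zero to the right of $0$, let
$K_\eps\psi=\frac1\eps\int_0^\eps\psi(\cdot+u)\,du$. The $K_\eps$ are contractions of $L^p$ that
converge to the identity pointwise, hence uniformly on compact sets. The process \eqref{eq:Y} is
$Y^\eps_s=K_\eps X_s$. It is thus continuous and adapted, and
$\sup_{s\leq T}\|Y^\eps_s-X_s\|_{L^p}\to0$ a.s. Differentiating \eqref{eq:Y} in time for fixed
$\theta$, and using Fubini's theorem, we find that $Y^\eps_t=Y^\eps_0+\int_0^t\dot Y^\eps_s\,ds$ in
$L^p$, where
\[
\dot Y^\eps_s=\frac{X_{s+\eps}-X_s-Z^\eps_s}{\eps},\qquad
Z^\eps_s(\theta):=\big(X(s+\theta+\eps)-X(s)\big)\mathbf 1_{(-\eps,0]}(\theta).
\]
Put $\varphi_s=DF(s,X_s,X(s))$ and $\varphi^\eps_s=DF(s,Y^\eps_s,X(s))$. By \eqref{eq:unif},
\begin{equation}\label{eq:phi}
\sup_{s\leq T}\|\varphi_s-\varphi^\eps_s\|_{L^q}\longrightarrow0\qquad\text{a.s.}
\end{equation}
Lemma \ref{lem:R}(ii) gives $R^{Y^\eps}(t)=\int_0^t\pair{\varphi^\eps_s}{\dot Y^\eps_s}\,ds$, that is,
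\begin{equation}\label{eq:split}
I^\eps(t)=R^{Y^\eps}(t)
+\underbrace{\frac1\eps\int_0^t\pair{\varphi_s-\varphi^\eps_s}{X_{s+\eps}-X_s}\,ds}_{E_1^\eps(t)}
+\underbrace{\frac1\eps\int_0^t\pair{\varphi^\eps_s}{Z^\eps_s}\,ds}_{E_2^\eps(t)} .
\end{equation}
By Lemma \ref{lem:R}(i), $R^{Y^\eps}\to R^{X_\cdot}$ ucp. It remains to show that $E_1^\eps$ and
$E_2^\eps$ tend to zero ucp.

\medskip\noindent
\emph{Step 2: the term $E_1^\eps$.}
Fix a path. The function $\bar X^\eps(u)=\frac1\eps\int_u^{u+\eps}X(v)\,dv$ has weak derivative
$(X(u+\eps)-X(u))/\eps$. So, for $\chi\in W^{1,q}$, integration by parts gives
\begin{equation}\label{eq:ibp}
\frac1\eps\pair{\chi}{X_{s+\eps}-X_s}
=\chi(0)\cdot\bar X^\eps(s)-\chi(-r)\cdot\bar X^\eps(s-r)-\pair{\nabla_\theta\chi}{\bar X^\eps_s}.
\end{equation}
Since $\|\bar X^\eps\|_{L^p([-r,T])}\leq\|X\|_{L^p([-r,T+r])}$, H\"older's inequality yields, with
$C=C(p,r,T,d)$,
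\[
\sup_{t\leq T}|E_1^\eps(t)|\leq C\,\|X\|_{L^p([-r,T+r])}
\Big(\int_0^T\|\varphi_s-\varphi^\eps_s\|_{W^{1,q}}^q\,ds\Big)^{1/q}.
\]
The integrand tends to zero for each $s$, by \eqref{eq:phi} and $(\mathbf{F_1})$. For small $\eps$
it is bounded uniformly in $s$ and $\eps$, by \eqref{eq:phi} and because the map in $(\mathbf{F_2})$
is bounded on a neighbourhood of the compact closure of $\{(s,X_s,X(s)):s\in[0,T]\}$. By dominated
convergence, $\sup_{t\leq T}|E_1^\eps(t)|\to0$ a.s.

\medskip\noindent
\emph{Step 3: the term $E_2^\eps$.}
By \eqref{eq:phi}, $\Gamma:=\sup_{\eps,s}\|\varphi^\eps_s\|_{L^q}$ is a.s.\ finite. Replacing
$\varphi^\eps_s$ by zero whenever its norm exceeds a constant $c$ preserves adaptedness, and changes
nothing on $\{\Gamma\leq c\}$. As $c$ can be taken arbitrarily large, we may assume that
$\|\varphi^\eps_s\|_{L^q}\leq c$. Then
\[
\int_{-\eps}^0|\varphi^\eps_s(\theta)|\,d\theta\leq b:=c\,\eps^{1/p}.
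\]
By \eqref{eq:dec} we have $\pair{\varphi^\eps_s}{Z^\eps_s}=\zeta^A(s)+\zeta^M(s)$, where, for
$V=A,M$,
\[
\zeta^V(s):=\int_0^\eps\varphi^\eps_s(u-\eps)\cdot\big(V(s+u)-V(s)\big)\,du,
\qquad|\zeta^V(s)|\leq b\sup_{0\leq u\leq\eps}|V(s+u)-V(s)| .
\]
For the drift, Fubini's theorem gives $\frac1\eps\int_0^T|\zeta^A(s)|\,ds\leq b\int_0^T|f(s)|\,ds$.

The variable $\zeta^M(s)$ is $\mathcal F_{s+\eps}$-measurable, and $\E[\zeta^M(s)\,|\,\mathcal F_s]=0$
because $\varphi^\eps_s$ is $\mathcal F_s$-measurable. For each $a\in[0,\eps)$, with
$s_i=a+i\eps$, the terms of
\[
S_a(t):=\sum_{i\geq0:\ s_i\leq t}\zeta^M(s_i)
\]
are therefore martingale differences. Doob's $L^2$ inequality, applied first to these sums and then
to $M$ on each $[s_i,s_{i+1}]$, gives
\[
\E\sup_{t\leq T}|S_a(t)|^2\leq4\sum_{s_i\leq T}\E|\zeta^M(s_i)|^2
\leq16\,b^2\sum_{s_i\leq T}\E|M(s_{i+1})-M(s_i)|^2\leq16\,b^2\,\E|M(T)|^2 .
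\]
Since $\frac1\eps\int_0^t\zeta^M(s)\,ds=\frac1\eps\int_0^\eps S_a(t)\,da$, we conclude that
\[
\E\sup_{t\leq T}|E_2^\eps(t)|\leq
c\,\eps^{1/p}\Big(\E\int_0^T|f(s)|\,ds+4\big(\E|M(T)|^2\big)^{1/2}\Big)\longrightarrow0 .
\]
This proves \eqref{eq:goal}.
\end{proof}

Under one more integrability condition, \eqref{eq:ibp} also expresses the forward integral as a
Lebesgue integral. The condition holds, for instance, when $\nabla_\theta DF$ is jointly continuous.

\begin{proposition}
In the setting of Theorem \ref{thm:ito}, let $\varphi_s=DF(s,X_s,X(s))$ and suppose that
$\int_0^T\|\varphi_s\|^q_{W^{1,q}}\,ds<\infty$ a.s. Then
\[
\int_0^t\pair{\varphi_s}{dX_s}
=\int_0^t\big(\varphi_s(0)\cdot X(s)-\varphi_s(-r)\cdot X(s-r)
-\pair{\nabla_\theta\varphi_s}{X_s}\big)\,ds .
\]
\end{proposition}

\begin{proof}
Take $\chi=\varphi_s$ in \eqref{eq:ibp} and integrate in $s$. Since $\bar X^\eps\to X$ in
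$L^p([-r,T])$ a.s., H\"older's inequality shows that $I^\eps(t)$ converges to the right-hand side,
uniformly in $t$.
\end{proof}

\appendix

\section{Appendix}

\subsection{Uniformity of the modulus of continuity}

We justify the claim made in Remark \ref{rem:hyp}. Uniform continuity of
$\nabla_\theta DF(t,\cdot,x)$ for each $(t,x)$ separately does not guarantee that the forward
integral exists, even in the absence of noise.

Let $d=1$, $T=1$, $r=4\pi$, $f=g=h=0$ and $x_0=0$. Choose nonzero functions $a_k\geq0$ in
$C^1([0,1])$, with disjoint supports and $\sum_k\|a_k\|_{C^1}<\infty$. Let $n_1,n_2,\dots$ be
positive integers, each an even multiple of the preceding one, and set
\[
\eta(\theta)=\sum_{k\geq1}2^{-k}\sin(n_k\theta),\qquad
e_k(\theta)=\frac{\sin(n_k\theta)}{\pi}\mathbf 1_{[-4\pi,-2\pi]}(\theta),\qquad
F(t,\psi,x)=\sum_{k\geq1}a_k(t)\pair{e_k}{\psi}^2 .
\]
The $e_k$ belong to $W^{1,q}$ and are bounded in $L^q$, so $F$ is of class $C^{1,1,2}$. For each $t$
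at most one term of $F$ is nonzero. Hence $DF$ takes values in $W^{1,q}$, and
$\nabla_\theta DF(t,\cdot,x)$ is a bounded linear map, in particular uniformly continuous.

By orthogonality, $\pair{e_k}{X_s}=2^{-k}\cos(n_ks)$ for $0\leq s\leq2\pi$. For $\eps\leq\pi$ it
follows that
\[
I^\eps(1)=\frac2\eps\sum_{k\geq1}4^{-k}\int_0^1a_k(s)\cos(n_ks)
\big(\cos(n_ks+n_k\eps)-\cos(n_ks)\big)\,ds .
\]
Take $\eps=\pi/n_j$. The terms with $k>j$ vanish, and we obtain
\[
I^{\pi/n_j}(1)\leq\sum_{k<j}n_k\int_0^1a_k(s)\,ds
-\frac{4^{1-j}n_j}{\pi}\int_0^1a_j(s)\cos^2(n_js)\,ds .
\]
As $n_j\to\infty$, the last integral tends to $\frac12\int_0^1a_j(s)\,ds>0$. We can thus choose the
$n_j$ successively so that $I^{\pi/n_j}(1)\leq-j$ for all $j$. Then \eqref{eq:I} does not converge.

\end{document}
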